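\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HM}{H_{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}

\begin{document}

\noindent{\bf\huge Regulators, $K_2$ and moduli of curves}

\bigskip
\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} The regulator of a complex curve $C$ maps $K_2(C)$ to
$H^1(C,\C^*)$. Its image is known to be torsion for a very general curve of
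genus $g\ge2$ (Collino) and for a very general plane curve of degree at least
$4$ (Green and Griffiths). We determine how many moduli a curve with
non-torsion regulator can have. The maximum is $2g-2$, and on a curve with more
than $g$ moduli every regulator class is, up to torsion, pulled back from a
curve of smaller genus. The threshold $g$ is attained on a dense subset of the
moduli space. For $g\ge3$ it is attained by curves whose regulator image has
rank exactly one.

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g$ over $\C$ and let
$n\ge2$. Beilinson's regulator (\cite{Be1}) is a homomorphism
\begin{equation*}
r:\HM^2(C,\Q(n))\longrightarrow H^2_{\mathcal D}(C,\Q(n))=H^1(C,\C/\Q(n)),
\end{equation*}
where $\Q(n)=(2\pi i)^n\Q$. We write $R_n(C)$ for its image. For $n=2$ the
source is the kernel of the tame symbol on $K_2(\C(C))\otimes\Q$. Up to a sign
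convention, $r$ then sends a symbol $\{x,y\}$ to the functional
\begin{equation}\label{reg}
\gamma\longmapsto\int_\gamma\log x\,\frac{dy}{y}-\log y(p_0)\int_\gamma\frac{dx}{x},
\end{equation}
where $p_0$ is the base point of the loop $\gamma$.

Classes with non-zero regulator have been constructed on many special families
of curves, beginning with Bloch's work on elliptic curves (\cite{Bl}). See
\cite{DJZ} and \cite{LJ} for higher genus. The tempered polynomials of Boyd and
Rodriguez Villegas (\cite{Boy}, \cite{RV}) give families of genus $g$ which
depend on $g$ parameters (see also \cite{AAK}).

In the opposite direction Collino proved in \cite{Co} that $R_2(C)=0$ for a
very general curve of genus $g\ge2$, although $R_2$ is non-zero for a very
general elliptic curve. Green and Griffiths (\cite{GG}) obtained the vanishing
for very general plane curves of degree at least $4$, and Kerr (\cite{Ke})
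treated complete intersections. These theorems concern the general member of
one complete family. They leave open the corresponding Noether--Lefschetz
problem: \emph{how large can a family of curves with non-zero regulator be, and
what do the large families look like?}

In this paper we answer this question. Let $\mu(C)$, the \emph{number of
moduli} of $C$, be the dimension of the smallest subvariety defined over $\Qb$
of the coarse moduli space $M_g$ which contains $C$. A very general member of
an irreducible subvariety $Z\subset M_g$ has $\mu(C)\ge\dim Z$. Call a class in
$R_n(C)$ \emph{primitive} if it is non-zero and is not the pull-back of a
cohomology class under a finite map to a curve of smaller genus. We prove the
following for $g\ge2$.
\begin{itemize}
\item If $R_2(C)$ contains a primitive class, then $\mu(C)\le g$. For $n\ge3$
the corresponding bound is $g-2$. See Theorem \ref{main}.
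\item The maximum of $\mu(C)$ over all curves with $R_n(C)\ne0$ is $2g-2$ for
$n=2$ and $2g-3$ for $n\ge3$. In particular all $R_n(C)$ vanish for a very
general hyperelliptic curve, and for a very general curve of any given
gonality. See Corollaries \ref{NL} and \ref{vanish}.
\item The bound $g$ is sharp. The curves with $\mu(C)=g$ which carry a
primitive class $r\{x,y\}$ are dense in $M_g(\C)$. See Theorem \ref{sharp}.
\item For $g\ge3$ a dense set of these curves satisfies
\begin{equation*}
R_2(C)=\Q\cdot r\{x,y\}\ne0 .
\end{equation*}
See Theorem \ref{rankone}. We know of no earlier example of a complex curve for
which $R_2(C)$ was shown to be non-zero and of finite dimension.
\end{itemize}
No assumption is made on the Jacobian or on the monodromy of the family.

The bound $g$ arises as a sum $h+(g-h)$. A regulator class is supported on a
quotient $A$ of the Jacobian, say of dimension $h$. We show that $A$ has at
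most $h$ moduli and that, once $A$ is fixed, the curve has at most $g-h$.

The first step rests on the Ax--Schanuel theorem in the form given by Bakker
and Tsimerman (\cite{BT}, see also \cite{BCFN}). The idea of using Ax--Schanuel
to show that the fibres of a normal function or of a Betti map are algebraic is
not new: see Bakker \cite{Ba} and Gao and Zhang \cite{GZ}. The second step uses
the normal sheaf in the manner of Arbarello and Cornalba (\cite{AC}). Earlier
bounds for the number of moduli of curves on an abelian variety are
\cite{CGT} Proposition 2.4 and \cite{Ma} Proposition 5.2.

\bigskip
\noindent{\bf Contents}
\begin{enumerate}
\item Normal functions and abelian varieties
\item Curves on a fixed abelian variety
\item Descent of regulator classes
\item Symbols with $g$ moduli
\item Regulators of rank one
\end{enumerate}

\section{Normal functions and abelian varieties}\label{one}

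The aim of this chapter is to show that an abelian variety of dimension $h$
which supports a regulator class has at most $h$ moduli. The argument is purely
Hodge theoretic.

Let $H$ be a polarizable $\Q$-Hodge structure of type $(1,0),(0,1)$ and let
$n\ge2$. Extensions of $\Q(0)$ by $H(n)$ are classified by
$H\otimes\C/\Q(n)$. The \emph{support} of such a class is the smallest Hodge
substructure $H'\subset H$ for which the class lies in $H'\otimes\C/\Q(n)$.

Let $B$ be a smooth connected complex algebraic variety. Let $\mathbb H$ be a
polarizable variation of such Hodge structures on $B$, of rank $2h$, whose
monodromy preserves a lattice. By a \emph{normal function} we mean an
admissible variation of mixed Hodge structures $\mathbb E$ with an exact
sequence
\begin{equation*}
0\to\mathbb H(n)\to\mathbb E\to\Q(0)\to0 .
\end{equation*}
Since $\pi_1=\pi_1(B)$ is finitely generated, the monodromy of $\mathbb E$
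preserves a lattice as well.

The examples we need are the standard ones. If $\pi:\mathcal C\to B$ is a
smooth projective family of curves and $\xi\in\HM^2(\mathcal C,\Q(n))$, there
is a normal function with $\mathbb H=R^1\pi_*\Q$ whose extension class at each
$b\in B$ is $r(\xi|_{C_b})$. It is the $R^1$-component of the class of $\xi$ in
the theory of mixed Hodge modules (see \cite{Sa} and \cite{KL}).

On the universal cover $\tilde B$ we identify the fibres of $\mathbb H$ and
$\mathbb E$ with fixed $\Q$-vector spaces $H$ and $E$. The line
$F^0_b\subset E_\C$ contains a unique vector $e(b)$ lying over $1$. Choose
$e_0\in E$ lying over $1$ and put
\begin{equation*}
\nu:\tilde B\to H_\C,\qquad \nu(b)=e(b)-e_0 .
\end{equation*}
This map is holomorphic and represents the extension class. For
$\gamma\in\pi_1$ we have $\nu(\gamma b)=\gamma\nu(b)+z(\gamma)$, where
$z(\gamma)=\gamma e_0-e_0$ is a cocycle with values in $H(n)$. Griffiths
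transversality gives
\begin{equation}\label{trans}
d\nu(T_b\tilde B)\subset F_b^{n-1}H_\C .
\end{equation}
Thus $\nu$ has rank at most $h$ if $n=2$ and is constant if $n\ge3$.

\begin{lem}\label{fixed}
Suppose that $z$ is a coboundary. Then $\nu$ is constant, and for a suitable
$e_0$ its value lies in $H^{\pi_1}_\C$.
\end{lem}

\begin{proof}
We can choose $e_0\in E^{\pi_1}$. By the theorem of the fixed part (\cite{SZ},
\cite{An}), $E^{\pi_1}$ is a constant subvariation of $\mathbb E$. It maps onto
$\Q(0)$. By strictness its $F^0$ contains a vector lying over $1$, and this
vector is $e(b)$ for every $b$.
\end{proof}

Let $G\subset\mathrm{GL}(E)$ be the Zariski closure of the monodromy group. It
becomes connected after a finite \'etale base change. The kernel of
$G\to\mathrm{GL}(H)$ is an algebraic subgroup of the vector group
$\mathrm{Hom}(\Q,H(n))$. It is therefore given by a subspace $U\subset H$, and
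it acts on the vectors lying over $1$ by the translations in $U_\C$.

\begin{lem}\label{unip}
Let $G$ be connected. Then $U$ underlies a subvariation
$\mathbb U\subset\mathbb H$, and the image of $z$ in $(H/U)(n)$ is a
coboundary.
\end{lem}

\begin{proof}
The space $U$ is stable under monodromy. At a very general point, $G$ is a
normal subgroup of the Mumford--Tate group of $E$ (\cite{An} Theorem 1). That
group preserves $H(n)$ and acts trivially on $\Q(0)$, so it preserves $U(n)$.
Hence $U$ is a Hodge substructure at very general points, and by continuity
everywhere. The group $G$ acts on $E/U(n)$ through its image in
$\mathrm{GL}(H)$, which is reductive (\cite{De} 4.2). So $E/U(n)\to\Q$ has an
equivariant section.
\end{proof}

We now state the transcendence theorem. Let $\mathbb E$ be an admissible
variation with a lattice on a smooth connected variety $Z$, and assume that $G$
is connected. The underlying vector bundle and its Hodge filtration have
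canonical algebraic structures. Consider the algebraic bundle of linear
isomorphisms $\theta:E_{t,\C}\to E_\C$, $t\in Z$. Let $\Lambda$ be the set of
those $\theta$ which are parallel transports, and let $\Omega$ be the Zariski
closure of $\Lambda$.

\begin{thm}[Bakker--Tsimerman, main theorem of \cite{BT}]\label{AS}
The variety $\Omega$ is a $G_\C$-torsor over $Z$ under composition. Let
$W\subset\Omega$ be a closed algebraic subset. If $Y$ is an irreducible
analytic component of $W\cap\Lambda$ whose projection is Zariski dense in $Z$,
then
\begin{equation*}
\dim W\ge\dim Y+\dim G .
\end{equation*}
\end{thm}

\begin{lem}\label{dense}
Consider a normal function on $Z$. Suppose that a connected complex submanifold
$Y$ of an open subset of $Z$ is Zariski dense in $Z$ and is open in a fibre of
a local branch of $\nu$. Then $\nu$ is constant.
\end{lem}

\begin{proof}
Every non-empty open subset of $Y$ is still Zariski dense. So we may pass to a
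finite \'etale cover and assume that $G$ is connected. Write $\dim U=2u$. Let
$a$ be the constant value of $e$ on $Y$ and put
\begin{equation*}
W=\{(t,\theta)\in\Omega\mid\theta(e(t))=a\},
\end{equation*}
where $e(t)$ is now viewed in $E_{t,\C}$. This set is algebraic, and
$W\cap\Lambda$ contains a copy of $Y$. The non-empty fibres of $W\to Z$ are
torsors under the stabilizer of $a$ in $G_\C$. This stabilizer contains no
non-trivial translation, so its dimension is at most $\dim G-2u$. Theorem
\ref{AS} gives
\begin{equation*}
\dim Y+\dim G\le\dim W\le\dim Z+\dim G-2u ,
\end{equation*}
so $Y$ has codimension at least $2u$.

On the other hand $\nu$ is constant modulo $U_\C$ by Lemmas \ref{unip} and
\ref{fixed}. By (\ref{trans}) its differential takes values in $F^1U_\C$, which
has dimension $u$. Hence all fibres of $\nu$ have codimension at most $u$ at
each of their points. We conclude that $u=0$, and so $\nu$ is constant.
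\end{proof}

\begin{thm}\label{abelian}
Suppose that at some point of $B$ the support of the extension class is all of
$H$. Then the period map of $\mathbb H$ has rank at most $h$ if $n=2$, and it
is constant if $n\ge3$.
\end{thm}

\begin{proof}
We may assume that $G$ is connected. By Lemmas \ref{unip} and \ref{fixed}, the
extension class at any point is supported on the preimage of
$(H/U)^{\pi_1}$, which is a Hodge substructure. So $\pi_1$ acts trivially on
$H/U$.

For $\gamma\in\pi_1$ the equation $\gamma e(b)=e(b)$ defines an analytic subset
of $\tilde B$. Call $b$ \emph{good} if it lies on none of those subsets which
are proper. Good points are dense. Suppose that $b$ is good and that $\gamma$
fixes $e(b)$. Then $\gamma$ is the identity on the linear span of
$e(\tilde B)$. This span is stable under $G$ and hence contains $U_\C$. Since
$H\cong U\oplus H/U$ as a representation of $\pi_1$, the element $\gamma$ acts
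trivially on $H$.

Let $\Delta\subset\tilde B$ be a small open set which embeds in $B$ and on
which $\nu$ has constant rank. Take a good point $b\in\Delta$, and let $Y$ be
the connected component through $b$ of the fibre of $\nu|_\Delta$. Let $Z$ be
the smooth locus of the Zariski closure of $Y$ in $B$, and pick
$b'\in Y\cap Z$. Near $b'$ the manifold $Y$ is a fibre of $\nu|_Z$. By Lemma
\ref{dense} the map $\nu$ is constant along $Z$. Therefore $\pi_1(Z,b')$ fixes
$e(b')=e(b)$, and so it acts trivially on $H$. By the theorem of the fixed part
$\mathbb H|_Z$ is constant. In particular the period map is constant on $Y$.

By continuity the differential of the period map vanishes on $\ker d\nu$ at
every point of $\Delta$. The theorem now follows from (\ref{trans}).
\end{proof}

\section{Curves on a fixed abelian variety}\label{two}

We now keep the abelian variety fixed and let the curve move. Let $A$ be a
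complex abelian variety of dimension $h\ge2$ with Lie algebra $V$. Let
$a:C\to A$ be a map from a curve of genus $g$ such that
$a^*:V^*\to H^0(C,K_C)$ is injective.

The Gauss map sends a point of $C$ to its tangent line in $V$. Its image is a
non-degenerate curve in $\mathbb P^{h-1}$. Let $\Gamma$ be the normalization of
this image, $f:C\to\Gamma$ the induced map, and $M$ the pull-back of $\cO(1)$
to $\Gamma$. Define $Q$ by the exact sequence
\begin{equation}\label{euler}
0\to M^{-1}\to V\otimes\cO_\Gamma\to Q\to0 .
\end{equation}
We have inclusions $V^*\subset H^0(M)$, $V\subset H^0(Q)$ and
$f^*M\subset K_C$. Deformations of $a$ will give sections of $f^*Q$. We
estimate separately the target and the kernel of
\begin{equation*}
\tr:H^0(C,f^*Q)\to H^0(\Gamma,Q).
\end{equation*}

\begin{lem}\label{target}
If $\Gamma$ is not rational, then $h^0(Q)\le h^0(M)$.
\end{lem}

\begin{proof}
Let $p\ge1$ be the genus of $\Gamma$, let $K$ be its canonical bundle, and put
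$m=\deg M$. By (\ref{euler}) and Serre duality, $h^0(Q)-h$ is the codimension
of the image $I$ of the multiplication map
\begin{equation*}
V^*\otimes H^0(K)\to H^0(K\otimes M).
\end{equation*}
Let $D$ be the divisor of a general $s\in V^*$. It consists of $m$ distinct
points. After trivializing the line bundles along $D$, let $X_1,X_2\subset\C^D$
be the images of $V^*$ and $H^0(K)$. Their dimensions are
\begin{equation*}
x_1=h-1,\qquad x_2=p-h^0(K\otimes M^{-1})=m+1-h^0(M).
\end{equation*}
Both are positive, since $h\ge2$ and $K$ has no base points. Also
$x_1+x_2-1\le m$.

The map defined by $V^*$ on $\Gamma$ is birational onto its image. By the
uniform position theorem (\cite{ACGH} III.1), any $x_i$ points of $D$ therefore
impose independent conditions on $X_i$. Choose $x_1+x_2-1$ points of $D$. For
each of them there is a product of an element of $X_1$ and an element of $X_2$
which is non-zero at that point and vanishes at the other chosen points. So the
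restriction of $I$ to $D$ has dimension at least $x_1+x_2-1$. The kernel of
this restriction contains $sH^0(K)$. Hence
\begin{equation*}
\dim I\ge p+m-1-(h^0(M)-h).
\end{equation*}
As $h^0(K\otimes M)=p+m-1$, this proves the lemma.
\end{proof}

\begin{lem}\label{kernel}
The kernel of $\tr$ has dimension at most $g-h^0(M)$.
\end{lem}

\begin{proof}
Write $f_*\cO_C=\cO_\Gamma\oplus\mathcal F$, where $\mathcal F$ is the sheaf of
functions of trace zero. Then $H^0(\mathcal F)=0$, and the kernel in question
is $H^0(Q\otimes\mathcal F)$. The bundle $Q$ is globally generated of rank
$h-1$ with determinant $M$. Since $\Gamma$ is a curve, $h-2$ general sections
give an exact sequence $0\to\cO_\Gamma^{h-2}\to Q\to M\to0$. Therefore
\begin{equation*}
h^0(Q\otimes\mathcal F)\le h^0(M\otimes\mathcal F)
=h^0(f^*M)-h^0(M)\le g-h^0(M).\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{curves}
Let $\mathcal C\to S$ be a smooth projective family of curves of genus $g$ over
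a smooth connected variety, and let $a:\mathcal C\to A$ be a morphism. Assume
that every $a_s:C_s\to A$ is birational onto its image and is injective on
holomorphic $1$-forms. Then the image of $S$ in $M_g$ has dimension at most
$g-h$.
\end{thm}

\begin{proof}
After shrinking $S$, the curves $\Gamma_s$ form a smooth projective family, the
maps $f_s$ form a finite flat morphism, and the spaces $H^0(C_s,f_s^*Q_s)$ form
a vector bundle.

Let $u\in T_sS$ and $P\in C_s$. Choose a lift $\tilde u\in T_P\mathcal C$. The
class of $da(\tilde u)\in V$ in the fibre of $f_s^*Q_s$ at $P$ does not depend
on the lift. In this way we get a linear map
\begin{equation*}
\chi:T_sS\to H^0(C_s,f_s^*Q_s).
\end{equation*}
Put $L=V+\chi(T_sS)$. We claim that $\dim\tr(L)\le h^0(M_s)$.

If $\Gamma_s$ is not rational, this is Lemma \ref{target}. If it is rational,
consider the morphism
\begin{equation*}
\sigma(q)=\sum_{P\in f_s^{-1}(q)}a(P)
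\end{equation*}
from the total space of the family $(\Gamma_s)$ to $A$. It is constant on
rational curves, so it depends only on $s$. Differentiate it along a lift of
$u$ at a point $q$ over which $f_s$ is unramified, and project to the fibre of
$Q_s$ at $q$. This shows that $\tr\chi(u)$ is the section defined by
$d\sigma(u)\in V$. Hence $\tr(L)=V$, which has dimension $h\le h^0(M_s)$.

The claim and Lemma \ref{kernel} give $\dim L\le g$. So the induced map
\begin{equation*}
\bar\chi:T_sS\to H^0(C_s,f_s^*Q_s)/V
\end{equation*}
has rank at most $g-h$. Shrink $S$ so that this rank is constant. It remains to
show that the map to $M_g$ is constant on every small holomorphic disc
$t\mapsto s(t)$ tangent to $\ker\bar\chi$.

Along such a disc $v(t)=\chi(s'(t))$ lies in $V$. The translated maps
\begin{equation*}
a'_t=a_{s(t)}-\exp\Bigl(\int_0^tv\Bigr)
\end{equation*}
define a map of rank at most one from the surface $\bigcup_tC_{s(t)}$ to $A$.
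Near a point at which $a'_0$ is an immersion, the image of this map is a curve
germ. Hence the irreducible curves $a'_t(C_{s(t)})$ coincide for small $t$.
Their normalizations are the $C_{s(t)}$, which are therefore isomorphic.
\end{proof}

\section{Descent of regulator classes}\label{three}

We can now combine the two estimates. We first note that a regulator class
which descends in cohomology is again a regulator class on the quotient curve.
This is the usual transfer argument. For symbols on curves of genus $2$ it is
used in \cite{Bo} chapter 3.

\begin{lem}\label{transfer}
Every non-zero $\rho\in R_n(C)$ has the form $f^*\rho'$, where $f:C\to C'$ is a
finite map (possibly the identity) and $\rho'\in R_n(C')$ is primitive.
\end{lem}

\begin{proof}
Write $\rho=f^*\rho'$ with $\rho'\in H^1(C',\C/\Q(n))$ and with the genus of
$C'$ minimal. If $\rho=r(\xi)$, then $r(f_*\xi)=f_*f^*\rho'=(\deg f)\rho'$. So
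$\rho'\in R_n(C')$, and $\rho'$ is primitive by minimality.
\end{proof}

\begin{thm}\label{main}
Let $C$ be a curve of genus $g$ such that $R_n(C)$ contains a primitive class.
Then
\begin{equation*}
\mu(C)\le
\begin{cases}
g&\text{if }n=2,\\
\max(g-2,0)&\text{if }n\ge3.
\end{cases}
\end{equation*}
\end{thm}

\begin{proof}
Let $\rho=r(\xi)$ be primitive. Its support is $a^*H^1(A,\Q)$, where $A$ is a
quotient of the Jacobian of some dimension $h\ge1$ and $a:C\to A$ is induced by
an Abel--Jacobi map. In particular $\rho$ is pulled back from the normalization
of $a(C)$. If $g\ge2$, a map of degree at least $2$ lowers the genus. So in
this case $a$ is birational onto its image, and $h\ge2$.

The data $C$, $\xi$, $A$, $a$ and a polarization of $A$ are defined over a
subfield of $\C$ which is finitely generated over $\Qb$. We spread them out
over a smooth connected $\Qb$-variety $B$ with this function field. This gives
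a smooth projective family $\pi:\mathcal C\to B$, a class in
$\HM^2(\mathcal C,\Q(n))$, a polarized abelian scheme $\mathcal A\to B$ and a
map $\mathcal C\to\mathcal A$ over $B$. The original data are the fibre at a
point $b_0\in B(\C)$ which is generic over $\Qb$. Thus $\mu(C)$ is the
dimension of the image of $B$ in $M_g$. After shrinking $B$, all maps
$C_b\to A_b$ are injective on $1$-forms, and birational onto their images if
$g\ge2$.

The spaces $H^1(A_b,\Q)$ form a direct summand $\mathbb H$ of $R^1\pi_*\Q$.
Project the normal function of $\xi$ to this summand. The resulting extension
class at $b_0$ is $\rho$, so Theorem \ref{abelian} applies. Hence the image of
$B$ in the moduli space of polarized abelian varieties has dimension at most
$h$ if $n=2$, and is a point if $n\ge3$. This settles the case $g=1$.

Let $g\ge2$, and let $S$ be a component of a general fibre of this moduli map.
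Then $S$ is smooth, and $\mathcal A$ becomes constant on a finite \'etale cover
of $S$. By Theorem \ref{curves} the image of $S$ in $M_g$ has dimension at most
$g-h$. So $\mu(C)\le h+(g-h)$ if $n=2$, and $\mu(C)\le g-h\le g-2$ if $n\ge3$.
\end{proof}

\begin{cor}\label{NL}
Let $g\ge2$.
\begin{enumerate}
\item If $\mu(C)>g$, every non-zero class in $R_n(C)$ is the pull-back of a
primitive class on a curve $C'$ of some genus $k$ with $1\le k<g$ and
$\mu(C')\le k$. If $k\ge2$, then $\mu(C)\le2g+2-3k$. In particular $C'$ is
elliptic whenever $\mu(C)>\max(g,2g-4)$.
\item The maximum of $\mu(C)$ over all curves of genus $g$ with $R_n(C)\ne0$ is
$2g-2$ if $n=2$ and $2g-3$ if $n\ge3$.
\end{enumerate}
\end{cor}

\begin{proof}
The first sentence of 1.\ follows from Lemma \ref{transfer} and Theorem
\ref{main}.

Let $C\to C'$ be any cover of degree $d\ge2$, where $C'$ has genus $k\ge1$ and
carries a primitive class. It has at most $2g-2-d(2k-2)$ branch points. The
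curve $C'$, the branch points and $d$ determine $C$ up to finitely many
possibilities. For $k\ge2$ this gives
\begin{equation*}
\mu(C)\le k+2g-2-2(2k-2)=2g+2-3k\le2g-4 .
\end{equation*}
For $k=1$ we can move one branch point to the origin, so
$\mu(C)\le\mu(C')+2g-3$. Together with Theorem \ref{main}, this proves 1.\ and
the upper bounds in 2.

There is an elliptic curve $C'$ with $R_2(C')\ne0$ and $\mu(C')=1$
(\cite{Co}). For $n\ge3$ a modular elliptic curve $C'$ over $\Q$ has
$R_n(C')\ne0$ (\cite{Be2}). Let $C$ be a double cover of $C'$ branched at
$2g-2$ very general points. Pull-back is injective on $H^1$, so $R_n(C)\ne0$.
Since a curve of genus $g\ge2$ has only finitely many involutions,
$\mu(C)=\mu(C')+2g-3$.
\end{proof}

\begin{cor}\label{vanish}
Let $g\ge2$ and let $C$ be a very general member of an irreducible subvariety
$Z\subset M_g$. Then $R_n(C)=0$ for all $n\ge2$ in each of the following cases:
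\begin{enumerate}
\item $\dim Z\ge2g-1$;
\item $\dim Z\ge g+1$, and $C$ covers no curve of genus $k$ with $1\le k<g$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Corollary \ref{NL}, using $\mu(C)\ge\dim Z$.
\end{proof}

\begin{rem}
The first case contains $M_g$ itself, the hyperelliptic locus and all other
gonality strata. The second contains the smooth plane curves of degree $d\ge4$,
which have $g+3d-9$ moduli and a simple Jacobian at a very general point. So
the vanishing theorems of Collino and of Green and Griffiths are special cases.
\end{rem}

\section{Symbols with $g$ moduli}\label{four}

To show that Theorem \ref{main} is sharp for $n=2$ we use the symbol attached
to three points whose differences are torsion (\cite{DJZ} Construction 4.1). We
find such triples near any given curve by perturbing the periods of
differentials of the third kind. The foliations defined by such periods were
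studied by Grushevsky and Krichever (\cite{GK}).

Let $g\ge2$, and let $\mathcal T$ be the Teichm\"uller space of curves $C$ of
genus $g$ with three marked points $P_0,P_1,P_2$. Put $\Sigma=P_0+P_1+P_2$, and
write $K$ and $\Theta$ for the canonical and tangent sheaves of $C$. The
tangent space of $\mathcal T$ is $H^1(\Theta(-\Sigma))$.

Let $\cP\to\mathcal T$ be the affine bundle of pairs
$\eta_1,\eta_2\in H^0(K(\Sigma))$ such that $\eta_j$ has residue $1$ at $P_j$
and $-1$ at $P_0$. It is a connected complex manifold of dimension $5g$. Let
$\cP^\circ$ be the complement of the analytic subset on which $\eta_1$ and
$\eta_2$ have a common zero as sections of $K(\Sigma)$. At a point of
$\cP^\circ$ there is an exact sequence
\begin{equation}\label{koszul}
0\to\Theta(-\Sigma)\xrightarrow{(\eta_1,\eta_2)}\cO^2\longrightarrow
K(\Sigma)\to0,
\end{equation}
whose second map is $(f_1,f_2)\mapsto f_1\eta_2-f_2\eta_1$. Since
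$H^1(K(\Sigma))=0$, the map $H^1(\Theta(-\Sigma))\to H^1(\cO)^2$ is surjective.
Call its kernel $T$. As $H^0(K(\Sigma))=H^0(K)\oplus\C\eta_1\oplus\C\eta_2$,
the connecting map gives an isomorphism
\begin{equation*}
\delta:H^0(K)\to T .
\end{equation*}
Fix $2g$ loops in $C-\Sigma$ which form a basis of $H_1(C,\Z)$. The periods of
$\eta_1/2\pi i$ and $\eta_2/2\pi i$ along them define a holomorphic map
$\Pi:\cP\to\C^{4g}$.

\begin{lem}\label{subm}
The map $\Pi$ is a submersion on $\cP^\circ$, and the tangent space of its
fibre projects isomorphically onto $T$.
\end{lem}

\begin{proof}
The residues are constant, so $d\Pi$ may be viewed as the Gauss--Manin
derivative of $(\eta_1,\eta_2)$, with values in $H^1(C,\C)^2$. It maps the
vertical tangent space of $\cP\to\mathcal T$ isomorphically onto $H^0(K)^2$. By
Griffiths' formula for the derivative of the Hodge filtration, the induced map
$H^1(\Theta(-\Sigma))\to H^1(\cO)^2$ is the cup product with
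$(\eta_1,\eta_2)$. This map is surjective with kernel $T$.
\end{proof}

\begin{lem}\label{rational}
The set $\cP^\circ$ is non-empty. If $\mathcal Z\subset\cP^\circ$ is a proper
closed analytic subset, then the points of $\cP^\circ-\mathcal Z$ at which
$\Pi$ takes a value in $\Q^{4g}$ have dense image in $\mathcal T$.
\end{lem}

\begin{proof}
A differential of the third kind with given real residues can be normalized in
exactly one way to have purely imaginary periods. So $\cP_\R=\Pi^{-1}(\R^{4g})$
is a real analytic section of $\cP\to\mathcal T$. On it we have
\begin{equation*}
\eta_j=2\partial\bigl(\mathcal G(\cdot,P_j)-\mathcal G(\cdot,P_0)\bigr),
\end{equation*}
where $\mathcal G$ is a Green function of $C$, so that
$\mathcal G(z,w)-\log|z-w|$ is smooth near the diagonal.

Fix $C,P_0,P_1$, and let $q$ be a zero of the meromorphic form $\eta_1$. Then
$\eta_2(q)$ is a real analytic function of $P_2$ which is unbounded as
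$P_2\to q$. So for general $P_2$ it is non-zero for all such $q$. Hence
$\cP_\R\cap\cP^\circ$ is non-empty, and by real analyticity it is dense in
$\cP_\R$.

By Lemma \ref{subm}, near a point of this set there are holomorphic coordinates
in which $\Pi$ is a projection and $\cP_\R$ is
$\R^{4g}\times\C^g\subset\C^{5g}$. A non-zero holomorphic function cannot
vanish on an open subset of $\R^{4g}\times\C^g$. Since $\cP^\circ$ is
connected, $\mathcal Z$ is therefore nowhere dense in $\cP_\R\cap\cP^\circ$.
Finally $\Q^{4g}\times\C^g$ is dense in $\R^{4g}\times\C^g$.
\end{proof}

Take a point of $\cP^\circ$ at which $\Pi$ is rational, with common denominator
$N$. Let $\Delta$ be a small ball around it in the fibre of $\Pi$. By Lemma
\ref{subm} we may regard $\Delta$ as a $g$-dimensional submanifold of
$\mathcal T$ with tangent space $T$. On each curve of $\Delta$ the functions
\begin{equation*}
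x=\exp\Bigl(N\int_{P_2}\eta_1\Bigr),\qquad y=\exp\Bigl(N\int_{P_1}\eta_2\Bigr)
\end{equation*}
are single valued, with
\begin{equation*}
\divi x=N(P_1-P_0),\qquad\divi y=N(P_2-P_0),\qquad x(P_2)=y(P_1)=1 .
\end{equation*}
The tame symbol of $\{x,y\}$ is trivial at $P_1$ and $P_2$, and by Weil
reciprocity also at $P_0$.

This family is algebraic. In the fine moduli space of three-pointed curves with
level $3$ structure, the conditions $N(P_j-P_0)\sim0$ define a closed algebraic
subset over $\Qb$. On $\cP_\R\cong\mathcal T$ they say that $\Pi$ lies in the
discrete set $\frac1N\Z^{4g}$. So near our point this subset coincides with
$\Delta$. Let $B$ be the smooth locus of its irreducible component containing
$\Delta$. On the universal curve $\mathcal C\to B$ the functions $x$ and $y$
are units outside the three sections, and their symbol has trivial residues
along these sections. It therefore defines a class
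$\xi\in\HM^2(\mathcal C,\Q(2))$. Let $\nu$ be its normal function.

\begin{lem}\label{iso}
At every point of $\Delta$ the map $d\nu:T\to H^0(K)$ is an isomorphism.
\end{lem}

\begin{proof}
By (\ref{trans}) it takes values in $H^0(K)$, so it is enough to prove
injectivity. Let $u\in T$. Locally on $C$ choose holomorphic lifts $\tilde u$
of $u$ which are tangent to the three sections. Differentiating (\ref{reg})
shows that $d\nu(u)$ is, up to sign, the class of
\begin{equation*}
\omega_u=N\bigl(\tilde u(\log x)\,\eta_2-\tilde u(\log y)\,\eta_1\bigr).
\end{equation*}
This form does not depend on the lifts, so it is a global section of
$K(\Sigma)$. If its class in $H^1(C-\Sigma,\C)$ vanishes, then $\omega_u=0$. By
(\ref{koszul}) each $\tilde u$ can then be corrected by a unique section of
$\Theta(-\Sigma)$ so that it annihilates $\log x$ and $\log y$. By uniqueness
the corrected lifts glue. So the Kodaira--Spencer class $u$ is zero.
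\end{proof}

\begin{thm}\label{sharp}
For very general $b\in\Delta$ we have $\mu(C_b)=g$, and
$r\{x,y\}\in R_2(C_b)$ is primitive. The curves obtained in this way are dense
in $M_g(\C)$ for the complex topology.
\end{thm}

\begin{proof}
For $g\ge2$ the difference map from $C\times C$ to the Jacobian has finite
fibres outside the diagonal. So $B\to M_g$ has finite fibres. A very general
$b\in\Delta$ is generic in $B$ over $\Qb$, and hence $\mu(C_b)=\dim B=g$.

Write $H=H^1(C_b,\Q)$. Let $H'\subset H$ be a proper subspace and let
$w\in H(2)$. Suppose that $\nu(b)\in w+H'_\C$ for all $b\in\Delta$. By Lemma
\ref{iso} the space $H'_\C$ then contains $H^0(K)$, and therefore also its
complex conjugate. This is impossible. There are only countably many pairs
$(H',w)$. So for very general $b$ the support of $r\{x,y\}$ is all of $H$, and
the class is primitive.

The density follows from Lemma \ref{rational}.
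\end{proof}

\begin{rem}
Since the class is primitive, $x$ and $y$ generate the function field of $C_b$.
The polynomial relating them is tempered by \cite{RV}. So the bound of Theorem
\ref{main} is attained by single symbols of the kind which occur in the theory
of Mahler measures.
\end{rem}

\section{Regulators of rank one}\label{five}

In this chapter $g\ge3$. We compute all of $R_2(C)$ for most of the curves just
constructed.

At a point of $\cP^\circ$, call a linear map $\psi:T\to H^0(K)$
\emph{symmetric} if
\begin{equation*}
u\cdot\psi(v)=v\cdot\psi(u)\quad\text{in }H^1(\cO)
\qquad\text{for all }u,v\in T .
\end{equation*}
The differential of any normal function along $\Delta$ with values in $H^1(C)$
is symmetric. Indeed its mixed second derivatives agree, and modulo $H^0(K)$
they are given by these cup products.

We rewrite the condition by means of the trilinear form
\begin{equation*}
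c(\omega_1,\omega_2,\omega_3)=\langle\delta(\omega_1)\cdot\omega_2,\omega_3\rangle
\end{equation*}
on $H^0(K)$, where the brackets denote Serre duality. It is the cubic of Donagi
and Markman (\cite{DM}) for our family.

Under the second map of (\ref{koszul}), a form $\omega$ has the preimage
$(\omega/\eta_2,0)$ near the zeros of the section $\eta_1$, and the preimage
$(0,-\omega/\eta_1)$ away from them. The difference of the two is the image of
the vector field $\omega/(\eta_1\eta_2)$. Hence, up to a non-zero constant,
\begin{equation}\label{cubic}
c(\omega_1,\omega_2,\omega_3)=\sum_{\eta_1(q)=0}\Res_q
\frac{\omega_1\omega_2\omega_3}{\eta_1\eta_2}.
\end{equation}
Only the zeros of $\eta_1$ as a meromorphic form contribute to this sum. A map
$\psi$ is symmetric if and only if $\alpha=\psi\circ\delta$ satisfies
\begin{equation}\label{centroid}
c(\omega_1,\alpha\omega_2,\omega_3)=c(\omega_2,\alpha\omega_1,\omega_3)
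\qquad\text{for all }\omega_1,\omega_2,\omega_3 .
\end{equation}
By (\ref{cubic}) the scalars are solutions. Let $\mathcal Z\subset\cP^\circ$ be
the closed analytic subset on which there are other solutions.

\begin{lem}\label{proper}
We have $\mathcal Z\ne\cP^\circ$.
\end{lem}

\begin{proof}
We degenerate $c$ to a sum of $g+1$ cubes. Let $C$ be non-hyperelliptic. Choose
general points $P_0,P_1,q_{g+1},\dots,q_{2g}$. The linear system
$|K+P_0+P_1|$ has dimension $g$ and no base points. It defines a birational
map, because the canonical system does. The unique member
\begin{equation*}
D=q_1+\dots+q_{2g}
\end{equation*}
through $q_{g+1},\dots,q_{2g}$ is a general one. So it is reduced, avoids $P_0$
and $P_1$, and is in uniform position. Since $H^0(K(-D))=0$, any $g$ points of
$D$ impose independent conditions on $H^0(K)$. Let $\eta_1$ be the form with
zero divisor $D$ and with residues $1$ at $P_1$ and $-1$ at $P_0$.

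The $g-1$ general points of $D'=q_{g+2}+\dots+q_{2g}$ lie on a unique canonical
divisor. This divisor is general, so it is reduced and any $g-1$ of its points
impose independent conditions on $H^0(K)$. Let $P_2$ be one of its points
outside $D'$. By Riemann--Roch, $|D'+P_2|$ is a pencil without base points. We
have $P_2\notin D$, because $D'+P_2$ imposes only $g-1$ conditions on $H^0(K)$.
The points $P_0$ and $P_1$ are general with respect to this pencil. So there is
a function $\varphi$ with polar divisor $D'+P_2$ and with $\varphi(P_0)=1$,
$\varphi(P_1)=0$.

The form $\varphi\eta_1$ has simple poles at $P_2$ and $P_0$, with residues $1$
and $-1$, and no other poles. It vanishes at $q_1,\dots,q_{g+1}$ and at no
point of $D'$. Choose $\omega\in H^0(K)$ with no zero on $D$ and put
\begin{equation*}
\eta_2=\varphi\eta_1+\varepsilon\omega .
\end{equation*}
For small $\varepsilon\ne0$ this defines a point of $\cP^\circ$. By
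(\ref{cubic}),
\begin{equation*}
\lim_{\varepsilon\to0}\varepsilon c=c_0
=\sum_{j=1}^{g+1}\lambda_j\,\ell_j\otimes\ell_j\otimes\ell_j ,
\end{equation*}
where all $\lambda_j$ are non-zero and $\ell_j$ is evaluation at $q_j$. Any $g$
of the $\ell_j$ are linearly independent. After rescaling them, we may assume
that their only linear relation is $\sum\ell_j=0$.

By semicontinuity it suffices to show that every solution $\alpha$ of
(\ref{centroid}) for $c_0$ is scalar. The equation reads
\begin{equation*}
\sum_{j=1}^{g+1}\lambda_j(\ell_j\wedge\alpha^*\ell_j)\otimes\ell_j=0 .
\end{equation*}
So the $2$-form $\tau=\lambda_j\,\ell_j\wedge\alpha^*\ell_j$ does not depend on
$j$. As $g\ge3$, it is divisible by three independent linear forms, and hence
$\tau=0$. Thus every $\ell_j$ is an eigenvector of $\alpha^*$. The relation
$\sum\ell_j=0$ forces all the eigenvalues to be equal.
\end{proof}

\begin{thm}\label{rankone}
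Let $g\ge3$, and choose $\Delta$ as in chapter \ref{four} and disjoint from
$\mathcal Z$. Then for very general $b\in\Delta$
\begin{equation*}
R_2(C_b)=\Q\cdot r\{x,y\}\ne0 .
\end{equation*}
The curves obtained in this way have $g$ moduli and are dense in $M_g(\C)$.
\end{thm}

\begin{proof}
The last sentence and the non-vanishing follow from Lemmas \ref{rational} and
\ref{proper} and Theorem \ref{sharp}.

Let $b$ be generic in $B$ over $\Qb$ and let $\xi'\in\HM^2(C_b,\Q(2))$. This
class is defined over a finitely generated extension of $\Qb(B)$ inside $\C$.
So it extends to the pull-back of $\mathcal C$ under a smooth morphism
$B'\to B$, with $\xi'$ as its fibre at a point $b'$ over $b$. Replace $B'$ by a
smooth connected complex subvariety through $b'$ which is \'etale over $B$. Let
$\nu,\nu'$ be the normal functions of $\xi,\xi'$ on $B'$, and let $z,z'$ be
their cocycles. Put $\pi_1=\pi_1(B')$ and $H=H^1(C_b,\Q)$.

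Near $b'$ the space of symmetric maps is one-dimensional. It is spanned by the
isomorphism $d\nu$ of Lemma \ref{iso}. Hence $d\nu'=\lambda\,d\nu$ for a
holomorphic function $\lambda$. Taking exterior derivatives gives
$d\lambda\wedge d\nu=0$. Since $d\nu$ has rank $g\ge2$, the function $\lambda$
is constant. Therefore $\nu'-\lambda\nu$ is constant on the universal cover of
$B'$, and
\begin{equation*}
[z']=\lambda[z]\quad\text{in }H^1(\pi_1,H(2))\otimes\C .
\end{equation*}
Both classes are rational, and $[z]\ne0$ by Lemma \ref{fixed}. So
$\lambda\in\Q$.

Now Lemma \ref{fixed} applies to the normal function of $\xi'-\lambda\xi$. It
shows that $r(\xi')-\lambda\,r\{x,y\}$ is supported on the constant
subvariation $H^{\pi_1}$. Suppose that $H^{\pi_1}\ne0$. Then its
complexification contains a non-zero $\omega\in H^0(K)$, and $u\cdot\omega=0$
for all $u\in T$. Every linear map $T\to\C\omega$ is then symmetric. This is
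impossible, because all non-zero symmetric maps are isomorphisms. Hence
$H^{\pi_1}=0$ and $r(\xi')=\lambda\,r\{x,y\}$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item We have not classified the primitive classes on curves with at most $g$
moduli. We also do not know whether Theorem \ref{rankone} holds for $g=2$,
where the proof of Lemma \ref{proper} breaks down.
\item All our statements concern the image of the regulator. If its kernel is
$K_2(\C)\otimes\Q$, as conjectured in \cite{GG}, then for the curves of Theorem
\ref{rankone} the group $\HM^2(C,\Q(2))$ is spanned by $\{x,y\}$ and the
constant symbols.
\end{enumerate}
\end{rem}

\end{document}
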